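\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Kre\u\i n Factorization of Matrix-Valued Herglotz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every invertible matrix-valued Herglotz function has the form $VKV$, where $V$ and $K$ are again Herglotz functions, $K$ is an absolutely convergent product of fractional linear factors, and $V$ is positive definite at all real points outside its singular set. The scalar case is the factorization theorem of Bercovici and Timotin. When the singular set of the given function has measure zero, the result is a matrix form of Kre\u\i n's product formula.
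\end{abstract}
\maketitle

\section{Introduction}

Let $\C^+$ be the open upper half-plane, let $\Rh=\R\cup\{\infty\}$, and let $M_n$ be the algebra of complex $n\times n$ matrices. We study the class $\Hn$ of analytic functions $F\colon\C^+\to M_n$ such that $\Im F=(F-F^*)/2i\ge0$ and $\det F\not\equiv0$. Write $\Omega(F)$ for the largest open subset of $\Rh$ across which $F$ continues analytically with Hermitian values, and $\sigma(F)$ for its complement. By a theorem of Kre\u\i n \cite[Theorem 27.2.1]{levin}, a function in $\mathcal H_1$ which is meromorphic on $\C$ and real on $\R$ is a product of fractional linear functions, one for each interval on which it is negative. Chalendar, Gorkin, and Partington \cite{cgp} allowed finitely many essential singularities. Bercovici and Timotin \cite{bt} removed all restrictions. They proved that every $f\in\mathcal H_1$ equals $kg$, where $k$ is the Kre\u\i n product of the set $\{x\in\Omega(f):f(x)<0\}$, and $g\in\mathcal H_1$ is positive on $\Omega(g)\supset\Omega(f)$.

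Our main result, Theorem \ref{thm:main}, extends the theorem of \cite{bt}, with all its conclusions, to every $n$. Each $F\in\Hn$ has a factorization
\[
F=VKV,\qquad V,K\in\Hn,
\]
in which $V$ is positive definite on $\Omega(V)\supset\Omega(F)$, and
\begin{equation}\label{eq:intro}
K(z)=\Bigl[\,\prod_{m}\Bigl(I-P_m+\frac{i-b_m}{i-a_m}\cdot\frac{z-a_m}{z-b_m}\,P_m\Bigr)\Bigr]K(i).
\end{equation}
The $P_m$ are uniformly bounded idempotents of rank one, and the ordered product converges absolutely. The intervals $(b_m,a_m)$ cover almost every $x\in\Omega(F)$ exactly as many times as $F(x)$ has negative eigenvalues. If $\sigma(F)$ has measure zero, then $F$ itself is of the form \eqref{eq:intro}. Along the way we show that $F$ can be split as $VKV$ along an \emph{arbitrary} measurable subset of $\R$ (Theorem \ref{thm:split}). We see in Section 6 that the one-sided factorization $F=KG$ is in general impossible when $n=2$.

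In the scalar case such factorizations can be read from the exponential representation of Aronszajn and Donoghue \cite{ad}, by cutting the integral which represents $\log f$ into pieces. That representation was extended to matrices and operators in \cite{carey,gmn,gt}. However, the pieces no longer commute, and their exponentials need not belong to $\Hn$. The closest matrix result known to us is due to Reiffenstein \cite{reif}. He characterizes meromorphic matrix Herglotz functions by interlacing properties of their principal minors, which he writes as products of scalar Herglotz functions. Here we factor the matrix function itself, and meromorphy is not assumed. Other related results concern products of factors of degree one for rational matrix functions \cite{bgkr}, Potapov's products for $J$-contractive functions \cite{pot}, and rational multipliers of generalized Nevanlinna functions \cite{luger,hw}. Our proofs use two familiar devices: the variation of a coupling constant, as in spectral averaging \cite{bs,gmn}, and the continuity method for nonlinear Riemann--Hilbert problems \cite{weg}.

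\section{Matrix Kre\u\i n Products}

We normalize all factors at the point $i$, and therefore use the kernel
\[
\kappa(x,z)=\frac1{x-z}-\frac1{x-i}=\frac{z-i}{(x-z)(x-i)},\quad x\in\R.
\]
It is $O(1/(1+x^2))$, locally uniformly for $z\in\C^+$. For a bounded interval $J=(b,a)$ and an idempotent $P\in M_n$, set
\[
q_J(z)=\frac{i-b}{i-a}\cdot\frac{z-a}{z-b}=\exp\int_J\kappa(x,z)\,dx,\qquad e_{J,P}=I+(q_J-1)P.
\]
Let $\Lambda$ be an at most countable, linearly ordered set. For $m\in\Lambda$, let $J_m$ be a bounded open interval and $P_m$ an idempotent of rank one. Suppose that $\sup_m\|P_m\|<\infty$ and that $\nu=\sum_m\chi_{J_m}$ is essentially bounded. For an invertible $C\in M_n$, we call
\begin{equation}\label{eq:product}
K=\Bigl[\,\prod_{m\in\Lambda}e_{J_m,P_m}\Bigr]C
\end{equation}
a \emph{Kre\u\i n product of multiplicity} $\nu$. Multiplicities which agree almost everywhere are identified. The product is the limit of the ordered products over the finite subsets of $\Lambda$, directed by inclusion.

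\begin{prop}\label{prop:product}
The series $\sum_m\|e_{J_m,P_m}(z)-I\|$ and the product \eqref{eq:product} converge locally uniformly on $\C^+$, and
\[
\det K(z)=\det C\cdot\exp\int_\R\kappa(x,z)\nu(x)\,dx.
\]
\end{prop}

\begin{proof}
We have $|q_{J_m}(z)-1|\le e^{w_m}-1$, where $w_m=\int_{J_m}|\kappa(x,z)|\,dx$. The series $\sum_m w_m=\int|\kappa|\nu\,dx$ converges locally uniformly, and this proves the first assertion. For finite ordered sets $\Lambda''\subset\Lambda'$, deleting one factor at a time yields
\begin{equation}\label{eq:delete}
\Bigl\|\prod_{\Lambda'}(I+X_m)-\prod_{\Lambda''}(I+X_m)\Bigr\|\le\exp\Bigl(\sum_{\Lambda'}\|X_m\|\Bigr)\sum_{\Lambda'\setminus\Lambda''}\|X_m\|.
\end{equation}
Thus the product converges. Finally, $\det e_{J_m,P_m}=q_{J_m}$.
\end{proof}

For $n=1$ and an open set $O$, the products of multiplicity $\chi_O$ are thus the nonzero constant multiples of the function $k_O$ of \cite{bt}. Idempotents of rank $r$ may also be used, provided that their intervals are counted $r$ times. Indeed, if $u_1,\dots,u_r$ is an orthonormal basis of the range of $P$, the idempotents $P_l=u_lu_l^*P$ satisfy $\|P_l\|\le\|P\|$ and $e_{J,P}=e_{J,P_1}\cdots e_{J,P_r}$.

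\section{The Exponential Representation and Other Tools}

The following facts can be found in \cite[Section 2]{gmn} and \cite[Section 5]{gt}. Every $F\in\Hn$ has a Nevanlinna representation
\begin{equation}\label{eq:nev}
F(z)=C+\int_{\Rh}\frac{1+xz}{x-z}\,d\rho(x),
\end{equation}
where $C=C^*$, $\rho$ is a finite positive matrix measure with support $\sigma(F)$, and the integrand equals $z$ at $x=\infty$. In particular, $F'\ge0$ on $\Omega(F)\cap\R$. If $F(z_0)$ has a real eigenvalue for some $z_0\in\C^+$, then the corresponding eigenspace reduces $F$, and $F$ is constant on it. Hence $F(z)$ is invertible for all $z\in\C^+$. The boundary value $F(x)=F(x+i0)$ exists and is invertible for almost every $x$. We write $A>0$ when $A$ is Hermitian and positive definite. Logarithms and powers are defined with a cut along the negative imaginary axis, unless stated otherwise.

\begin{thm}[\cite{gmn,gt}]\label{thm:exp}
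For $F\in\Hn$, the function $\Xi_F(x)=\pi^{-1}\Im\log F(x)$ satisfies $0\le\Xi_F\le I$ almost everywhere, and for $z\in\C^+$ we have
\[
\log F(z)=\log F(i)+\int_\R\kappa(x,z)\Xi_F(x)\,dx,\qquad
\Im\log F(z)=\int_\R\frac{\Im z}{|x-z|^2}\,\Xi_F(x)\,dx.
\]
\end{thm}

If $F(x)$ is invertible, then $\Xi_F(x)=0$ precisely when $F(x)>0$. If $F(x)$ is also Hermitian, then $\Xi_F(x)$ is its negative spectral projection.

\begin{cor}\label{cor:pos}
Let $F\in\Hn$, and let $O\subset\Rh$ be an open set on which $F\ge0$ almost everywhere. Then $O\subset\Omega(F)$, and $F>0$ at every point of $O$.
\end{cor}

\begin{proof}
Since $\Xi_F=0$ almost everywhere on $O$, the function $\log F$ continues analytically across $O$ with Hermitian values.
\end{proof}

We need two more classical tools. Let $\Hb=\C^+\cup\Rh$, and let $\varphi\colon\Hb\to\C$ be continuous on $\Hb$ and analytic in $\C^+$. If $\Im A\ge0$, then $\varphi(A)$ is defined through the contraction $(A-i)(A+i)^{-1}$, and it depends uniformly continuously on this contraction. The numerical range of $\varphi(A)$ lies in the closed convex hull of $\varphi(\Hb)$. These facts follow from the existence of unitary dilations \cite{nf}. Taking $\varphi(w)=w^{1/2}/(1+\varepsilon w^{1/2})$ and letting $\varepsilon\downarrow0$, we obtain
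\begin{equation}\label{eq:root}
\Re A^{1/2}\ge0\ \text{ and }\ \Im A^{1/2}\ge0\quad\text{if $A$ is invertible and }\Im A\ge0.
\end{equation}

Next, let $D\subset\C$ be a finite union of disjoint closed disks, let $\gamma=\partial D$, and fix $z_0\in(\C\cup\{\infty\})\setminus D$. The Banach algebra $\A$ of $M_n$-valued functions on $\gamma$ which are H\"older continuous of order $1/2$ is the direct sum of two closed subalgebras $\A_+$ and $\A_-$. The functions in $\A_+$ extend analytically to the interior of $D$. Those in $\A_-$ extend analytically to the exterior, including $\infty$, and vanish at $z_0$. We use the following case of the index theorem for systems of singular integral equations; see \cite{musk,cg}.

\begin{thm}\label{thm:index}
Let $\mathcal M$ be a smooth function on $\gamma$ whose values are invertible linear maps of $M_n$. If $\det\mathcal M$ has a continuous logarithm on $\gamma$, then $(X,Y)\mapsto\mathcal MX+Y$ is a Fredholm operator of index zero from $\A_-\times\A_+$ to $\A$.
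\end{thm}

\section{Functions $K$ Positive on $\sigma(K)$}

Given $F\in\Hn$, let $\nu_F(x)$ be the number of negative eigenvalues of $F(x)$ if $x\in\Omega(F)$, and set $\nu_F=0$ on $\sigma(F)$. This section is devoted to the following result.

\begin{thm}\label{thm:K}
Suppose that $K\in\Hn$ and $K(x)>0$ for almost every $x\in\sigma(K)$. Then $K$ is a Kre\u\i n product of multiplicity $\nu_K$. The converse holds for every $K\in\Hn$ with $\Omega(K)\ne\varnothing$.
\end{thm}

We deform $I$ into $K$ and follow the real zeros. The continuous motion of these zeros is then replaced by jumps, one zero at a time, and each jump produces a factor $e_{J,P}$.

Let $K$ be positive almost everywhere on $\sigma(K)$, and assume for now that $K(i)$ has no negative eigenvalue. Then
\[
K_s=(1-s)I+sK\in\Hn,\quad0\le s\le1.
\]
A dot will indicate differentiation in $s$. By Rellich's theorem \cite[Section II.6]{kato}, on each component of $\Omega(K)\cap\R$ we have $K=\sum_l\lambda_lQ_l$, with distinct real-analytic functions $\lambda_l$ and real-analytic orthogonal projections $Q_l$ whose sum is $I$. Each $\lambda_l$ is nondecreasing. It is not a negative constant, since $\det K_s\not\equiv0$ for all $s$. Therefore the open set
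\[
\{x:\lambda_l(x)<0,\ \lambda_l'(x)>0,\ \lambda_l(x)\ne\lambda_{l'}(x)\text{ for all }l'\ne l\}
\]
differs from $\{\lambda_l<0\}$ by a countable set. Choose disjoint nondegenerate compact intervals in this open set which cover almost all of it. Do this for every $l$ and every component, and list the resulting intervals as $\Delta_1,\Delta_2,\dots$. (If there are none, then $\Xi_K=0$ and $K$ is constant.) Denote now by $\lambda_j,Q_j$ the eigenvalue and projection attached to $\Delta_j$, and by $r_j$ the rank of $Q_j$. Then
\begin{equation}\label{eq:mult}
\sum_jr_j\chi_{\Delta_j}=\nu_K\quad\text{almost everywhere.}
\end{equation}

The function $1/(1-\lambda_j)$ maps $\Delta_j$ onto a compact interval $T_j\subset(0,1)$. Its inverse $a_j\colon T_j\to\Delta_j$ is analytic, and $\dot a_j>0$. The point $a_j(s)$ is a zero of $\det K_s$ and a simple pole of $K_s^{-1}$. By construction, $a_j(s)\ne a_{j'}(s)$ when $j\ne j'$ and $s\in T_j\cap T_{j'}$. In the sums below, the term with index $j$ is omitted when $s\notin T_j$. Since $\sum_j\int_{\Delta_j}dx/(1+x^2)\le n\pi$, we have
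\begin{equation}\label{eq:summable}
\sum_j\frac{\dot a_j(s)}{1+a_j(s)^2}<\infty\quad\text{for almost every }s.
\end{equation}

Fix $t\in[0,1]$. The function $\Xi_{K_t}$ vanishes almost everywhere on $\sigma(K)$. For $x\in\Delta_j$, the eigenvalue $1-t+t\lambda_j(x)$ is negative exactly when $x=a_j(s)$ for some $s<t$. Theorem \ref{thm:exp} therefore gives
\[
\log K_t(z)-\log K_t(i)=\int_0^t\sum_j\dot a_j(s)\kappa(a_j(s),z)Q_j(a_j(s))\,ds.
\]
This is a form of the spectral averaging formula of \cite{bs,gmn}. For fixed $z$ the matrices $K_s(z)$ commute, so the derivative of $\log K_s(z)$ is $K_s(z)^{-1}\dot K_s(z)$. It follows that $R_s(z)=K_s(z)K_s(i)^{-1}$ satisfies
\begin{equation}\label{eq:start}
R_s(z)^{-1}\dot R_s(z)=\sum_j\dot a_j(s)\kappa(a_j(s),z)\,K_s(i)Q_j(a_j(s))K_s(i)^{-1}
\end{equation}
for almost every $s$. By \eqref{eq:summable} and continuity in $z$, the exceptional set can be chosen independent of $z\in\C^+$.

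Let $T\subset[0,1]$ be a nondegenerate compact interval. We say that a family $R_s=K_sY_s$, $s\in T$, is \emph{of type} $(N,c)$ if $R_s(i)=I$ and the following conditions hold.
\begin{enumerate}
\item[(a)] $Y_s(z)$ is invertible, jointly smooth, and analytic in $z$, on a relatively open subset of $T\times\C$ which contains $T\times\C^+$ and the points $(s,a_j(s))$ with $j\ge N$, $s\in T\cap T_j$.
\item[(b)] There are continuous functions $\Pi_j$ on $T\cap T_j$, $j\ge N$, whose values are idempotents of rank $r_j$ and norm at most $c$, such that for almost every $s\in T$,
\[
R_s(z)^{-1}\dot R_s(z)=\sum_{j\ge N}\dot a_j(s)\kappa(a_j(s),z)\Pi_j(s),\quad z\in\C^+.
\]
\end{enumerate}
The \emph{increment} of the family is the function $R_{\min T}^{-1}R_{\max T}$.

\begin{lem}\label{lem:peel}
Let $c'>c$. The increment of a family of type $(N,c)$ on $T$ is a finite product whose factors are
\begin{enumerate}
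\item increments of families of type $(N+1,c')$, one for each interval of a partition of $T$, and
\item functions $e_{J,P}$, where $P$ has rank $r_N$, $\|P\|\le c'$, and the intervals $J$ partition $a_N(T\cap T_N)$ up to finitely many points.
\end{enumerate}
\end{lem}

\begin{proof}
We are free to subdivide $T$. If $T\cap T_N$ has at most one point, the family is already of type $(N+1,c')$. Assume then that $T\subset T_N$, and write $a=a_N$. By (a) and compactness, there is $\delta\in(0,1/4)$ with the following properties. The function $R_s(z)$ is smooth, and analytic in $z$, for $s\in T$ and $|z-a(s)|\le4\delta$. In this disk $R_s$ is invertible except at $a(s)$, which is a simple pole of $R_s^{-1}$, and the disk contains no $a_j(s)$ with $j\ne N$. After another subdivision, $a(T)\subset(x_0-\delta,x_0+\delta)$ for some $x_0\in\R$. Then $|a_j(s)-x_0|>3\delta$ for $j>N$. Consider the algebras $\A_\pm$ associated with the circle $\gamma=\{|z-x_0|=2\delta\}$ and with $z_0=i$.

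By the inverse function theorem, multiplication $\A_+\times(I+\A_-)\to\A$ is an analytic diffeomorphism near $(I,I)$. Thus, for every sufficiently short interval $[u,v]\subset T$, we can write
\[
R_u^{-1}R_s=B_se_s\ \text{ on }\gamma,\quad s\in[u,v],
\]
where $B_s^{\pm1}\in\A_+$ and $e_s^{\pm1}\in I+\A_-$ depend smoothly on $s$, and $B_u=e_u=I$. By (b), the component of $R_u^{-1}\dot R_u$ in $\A_-$ is $\dot a(u)\kappa(a(u),\cdot)\Pi_N(u)$ for almost every $u$, and hence for every $u$ by continuity. Consequently
\begin{equation}\label{eq:taylor}
e_s=I+(s-u)\dot a(u)\kappa(a(u),\cdot)\Pi_N(u)+O((s-u)^2)
\end{equation}
in $\A$, uniformly for $u\in T$.

Let $s>u$ and $J=(a(u),a(s))$. The formulas $e_s=B_s^{-1}R_u^{-1}R_s$ and $e_s^{-1}=R_s^{-1}R_uB_s$ continue $e_s^{\pm1}$ inside $\gamma$. They show that the only possible singularity of $e_s$ on the sphere is a simple pole at $a(u)$, while that of $e_s^{-1}$ is a simple pole at $a(s)$. Since $e_s(i)=I$, there are matrices $P,P'$ such that
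\[
e_s=I+(q_J-1)P,\qquad e_s^{-1}=I+(q_J^{-1}-1)P'.
\]
Multiplying, we find $(q_J-1)(P-PP')+(q_J^{-1}-1)(P'-PP')=0$. Therefore $P=P'=P^2$ and $e_s=e_{J,P}$. On $\gamma$ we have
\[
q_J-1=(s-u)\dot a(u)\kappa(a(u),\cdot)+O((s-u)^2),
\]
and $\dot a$ is bounded away from zero. Thus \eqref{eq:taylor} gives $P=\Pi_N(u)+O(s-u)$. If $v-u$ is small enough, independently of $u$, it follows that $P$ has rank $r_N$ and norm at most $c'$. By \eqref{eq:taylor} and the maximum principle outside $\gamma$, we may also assume that the idempotents
\[
\widetilde\Pi_j(s)=e_s(a_j(s))\,\Pi_j(s)\,e_s(a_j(s))^{-1},\quad j>N,\ s\in[u,v]\cap T_j,
\]
have norm at most $c'$.

Set $\widetilde R_s=R_se_s^{-1}$ for $s\in[u,v]$. Then $R_u^{-1}R_v=(\widetilde R_u^{-1}\widetilde R_v)e_v$, so it remains to show that this family is of type $(N+1,c')$. We have $e_s(z)=I+\kappa(a(u),z)X_s$ for a smooth matrix function $X_s$. Hence $e_s(z)$ is smooth and invertible for $z\notin a(T)$, and (a) follows. To verify (b), fix $s$ for which \eqref{eq:summable} and condition (b) for $R$ hold, and consider
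\[
\Theta(z)=\widetilde R_s(z)^{-1}\partial_s\widetilde R_s(z)-\sum_{j>N}\dot a_j\kappa(a_j,z)\widetilde\Pi_j,\quad z\in\C^+.
\]
Inside $\gamma$ we have $\widetilde R_s=R_uB_s$, so the first term equals $B_s^{-1}\dot B_s$. Thus $\Theta$ continues analytically to $\{|z-x_0|<2\delta\}$. On the other hand,
\[
\Theta=\dot a\,\kappa(a,\cdot)e_s\Pi_Ne_s^{-1}-\dot e_se_s^{-1}+\sum_{j>N}\dot a_j\kappa(a_j,\cdot)\bigl[e_s\Pi_je_s^{-1}-\widetilde\Pi_j\bigr].
\]
Each term here is analytic on $\{|z-x_0|>\delta\}\cup\{\infty\}$, because the bracket vanishes at $a_j$. By \eqref{eq:summable}, the series converges uniformly on each circle $|z-x_0|=r$ with $\delta<r<3\delta$, and hence outside that circle as well. The two continuations agree on the upper half of the annulus $\delta<|z-x_0|<2\delta$, and therefore on all of it. So $\Theta$ is analytic on the whole sphere. As $\Theta(i)=0$, we conclude that $\Theta=0$.
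\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Assume first that $K(i)$ has no negative eigenvalue, and let $c_1=\max_s\|K_s(i)\|\|K_s(i)^{-1}\|$. By \eqref{eq:start}, $K(z)K(i)^{-1}$ is the increment of a family of type $(1,c_1)$ on $[0,1]$. Choose $c_1<c_2<\dots<2c_1$, and apply the lemma repeatedly to all the increments present. After $N-1$ rounds, $K(z)K(i)^{-1}$ is a finite product of functions $e_{J,P}$ and of increments $S_l$ of type $(N,c_N)$, the latter corresponding to a partition of $[0,1]$. Later rounds only rewrite the increments. A factor $e_{J,P}$, once created, is therefore unchanged and keeps its position relative to the other such factors. Thus these factors form a countable linearly ordered set. By \eqref{eq:mult}, they define a Kre\u\i n product of multiplicity $\nu_K$.

Condition (b) and Gronwall's inequality give $\|S_l(z)-I\|\le e^{\eta_l}-1$, where $\eta_l\ge0$ and
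\[
\sum_l\eta_l\le2c_1\sum_{j\ge N}\int_{\Delta_j}|\kappa(x,z)|\,dx.
\]
The right side tends to zero as $N\to\infty$. By \eqref{eq:delete}, so does the error caused by deleting all the $S_l$. Hence the product of all the factors $e_{J,P}$ equals $K(z)K(i)^{-1}$.

If $K(i)$ has negative eigenvalues, then $K=K^\circ\oplus C$, where $C<0$ is constant and $K^\circ(i)$ has no negative eigenvalue. In this case the hypothesis forces $\sigma(K)$ to have measure zero. We expand $K^\circ$ as above and append the factors $e_{(l,l+1),P}$, $l\in\mathbb Z$, where $P$ is the orthogonal projection onto the second summand. This gives the correct multiplicity. It does not change the product, since $\int_\R\kappa(x,z)\,dx=0$ for $z\in\C^+$.

Conversely, let $K\in\Hn$ be a Kre\u\i n product of multiplicity $\nu_K$. Proposition \ref{prop:product} and Theorem \ref{thm:exp} imply that $\int\kappa(x,z)(\tr\Xi_K-\nu_K)\,dx=0$ on $\C^+$. Taking imaginary parts, we see that $\tr\Xi_K-\nu_K$ has a constant Poisson integral, so it is constant almost everywhere. It vanishes almost everywhere on $\Omega(K)$. If $\Omega(K)\ne\varnothing$, it follows that $\Xi_K=0$ almost everywhere on $\sigma(K)$.
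\end{proof}

\section{Factorization}

We first solve the equation $F=VKV$ for regular data. Fix the following objects.
\begin{itemize}
\item A nonempty finite union $E\subset\R$ of disjoint nondegenerate compact intervals, and an open neighborhood $U\subset\R$ of $\partial E$. Let $E'$ be the closure of $\Rh\setminus E$.
\item A sector $\Sigma=\{re^{i\alpha}:r>0,\ 0\le\alpha\le\theta\}$ with $0<\theta<\pi$, and an open sector $\Sigma'\supset\Sigma$ with vertex $0$ and opening less than $\pi$. Let $\sqrt{\ \cdot\ }$ be the inverse of the squaring map on $\Sigma'$. Note that $\sqrt w=w^{1/2}$ near $\Sigma$.
\end{itemize}
Let $\mathcal C$ be the algebra of continuous functions $\Hb\to M_n$ which are analytic in $\C^+$, with the uniform norm. Let $\mathcal F$ consist of those $F\in\mathcal C$ such that $F>0$ on $U$ and the numerical range of $F(z)$ lies in $\Sigma$ for every $z\in\Hb$. The set $\mathcal F$ is convex, it contains $I$, and its elements are invertible in $\mathcal C$. A \emph{splitting} of $F\in\mathcal F$ is a pair $V,K\in\mathcal C$ such that
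\[
F=VKV,\qquad V>0\text{ on }E',\qquad K>0\text{ on }E,\qquad V(\infty)=I,
\]
and the spectrum of $K(x)V(x)$ lies in $\Sigma'$ for every $x\in\Rh$.

\begin{lem}\label{lem:basic}
Let $(V,K)$ be a splitting of $F\in\mathcal F$. Then $V,K\in\Hn$, $\Re V\ge0$, and $V,K>0$ on $U$. At every point of $\Hb$, the spectrum of $KV$ lies in $\Sigma$, and
\begin{equation}\label{eq:mean}
V=K^{-1}\sqrt{KF}.
\end{equation}
\end{lem}

\begin{proof}
On $E'$ we have $\Im K=V^{-1}(\Im F)V^{-1}\ge0$, and $KV$ is similar to $V^{-1/2}FV^{-1/2}$, whose numerical range lies in $\Sigma$. On $E$, the matrix $Z=K^{1/2}VK^{1/2}$ is similar to $KV$, and $A=Z^2=K^{1/2}FK^{1/2}$ has numerical range in $\Sigma$. Thus $Z=\sqrt A=A^{1/2}$ has spectrum in $\Sigma$, and \eqref{eq:root} gives $\Re V\ge0$ and $\Im V\ge0$ on $E$. The same formulas show that $V,K>0$ on $U$. The inequalities for $\Re V$, $\Im V$, and $\Im K$ now hold on $\Rh$, and hence on $\Hb$.

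For $\mu\notin\Sigma\cup\{0\}$, the function $\det(KV-\mu)$ has no zeros on $\Rh$. Its winding number is independent of $\mu$ and vanishes for large $\mu$, so it has no zeros in $\C^+$ either. Since $KV$ is invertible, its spectrum lies in $\Sigma$. Formula \eqref{eq:mean} follows from $(KV)^2=KF$.
\end{proof}

For positive matrices, \eqref{eq:mean} is the usual expression for the geometric mean of $K^{-1}$ and $F$; see \cite{drury} for the accretive case. The next lemma yields both uniqueness and the invertibility of the linearized problem.

\begin{lem}\label{lem:rigid}
Let $(V_1,K_1)$ and $(V_2,K_2)$ be splittings of $F\in\mathcal F$. Suppose that $X,Y\in\mathcal C$, $X$ is Hermitian on $E'$, $Y$ is Hermitian on $E$, $X(\infty)=0$, and
\begin{equation}\label{eq:linear}
-Y=V_2^{-1}XK_1+K_2XV_1^{-1}.
\end{equation}
Then $X=Y=0$. In particular, $F$ has at most one splitting.
\end{lem}

\begin{proof}
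Consider the scalar function
\begin{equation}\label{eq:tau}
\tau=-\tr(XY)=\tr(XV_2^{-1}X\cdot K_1)+\tr(XV_1^{-1}X\cdot K_2).
\end{equation}
On $E'$ we have $XV_j^{-1}X\ge0$ and $\Im K_j\ge0$, so $\Im\tau\ge0$ there. On $E$ we have
\[
\overline\tau=-\tr(YX^*)=\tr(V_2^{-1}\cdot XK_1X^*)+\tr(V_1^{-1}\cdot X^*K_2X).
\]
Here $K_j>0$ and $\Im V_j^{-1}\le0$, so again $\Im\tau\ge0$. Thus $\Im\tau\ge0$ on $\C^+$. By reflection, $X$ is analytic at $\infty$, and therefore $\tau(z)=O(|z|^{-2})$. If $\tau$ were not identically zero, then $-1/\tau\in\mathcal H_1$ would grow at least quadratically along the imaginary axis, contrary to \eqref{eq:nev}. So $\tau=0$. On $U\cap E'$ all the matrices $V_j,K_j$ are positive, and \eqref{eq:tau} forces $X=0$ there. Hence $X=0$ and $Y=0$.

For the last assertion, note that $V_2^{-1}V_1K_1=V_2^{-1}FV_1^{-1}=K_2V_2V_1^{-1}$. This shows that $X=V_2-V_1$ and $Y=K_2-K_1$ satisfy \eqref{eq:linear}.
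\end{proof}

\begin{prop}\label{prop:model}
Every $F\in\mathcal F$ has a splitting, and the splitting depends continuously on $F$. Moreover, there exist $V,K\in\mathcal C\cap\Hn$ such that $F=VKV$, $\Re V\ge0$, $V>0$ on $E'$, $K>0$ on $E$, and
\begin{equation}\label{eq:norm}
\Re V(i)+\Im V(i)=I.
\end{equation}
\end{prop}

\begin{proof}
The pair $(I,I)$ is a splitting of $I$. We show that the functions which have a splitting form a closed and open subset of the convex set $\mathcal F$.

Let $D$ be the union of the closed disks whose diameters are the components of $E$. Let $D'$ be the closure of its complement in the sphere, and $\gamma=\partial D$. Write $X^\#(z)=X(\overline z)^*$. The rule $F=F^\#$ extends each $F\in\mathcal F$ analytically to $(\C\setminus\R)\cup U\supset\gamma$. By Cauchy's estimates, restriction to $\gamma$ is continuous from $\mathcal F$ to $\A$. If $(V,K)$ is a splitting, reflection extends $K^{\pm1}$ analytically to a neighborhood of $D$. It also extends $V^{\pm1}$ to the connected open set
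\[
O=(\C\cup\{\infty\})\setminus(E\setminus U)\supset D'.
\]
On $O$ we have $\Re V^{\pm1}\ge0$, and $V(\infty)=I$. The Harnack and Carath\'eodory inequalities provide a locally bounded function $c$ on $O$, depending only on $O$, such that
\begin{equation}\label{eq:harnack}
\|V(z)^{\pm1}\|\le c(z),\qquad\Re V(z)\ge c(z)^{-1}I.
\end{equation}

To prove closedness, let $F_k\to F$ in $\mathcal F$, and let $(V_k,K_k)$ be a splitting of $F_k$. By \eqref{eq:harnack}, we may assume that $V_k^{\pm1}$ converge uniformly on $D'$. Then $K_k^{\pm1}=(V_k^{-1}F_kV_k^{-1})^{\pm1}$ converge uniformly on $D'\cap\Hb$ and on $\gamma$, and hence on $D$ by the maximum principle. So $K_k$ converges in $\mathcal C$ to an invertible element $K$. The spectrum of $KF$ lies in $\{w^2:w\in\Sigma\}$, and \eqref{eq:mean} shows that $V_k$ converges in $\mathcal C$ as well. The limits form a splitting of $F$.

To prove openness, let $(V,K)$ be a splitting of $F$. Take $z_0=\infty$ in the definition of $\A_-$, and define $\Phi\colon(I+\A_-)\times\A_+\to\A$ by $\Phi(\widetilde V,\widetilde K)=\widetilde V\widetilde K\widetilde V$. The derivative of $\Phi$ at $(V,K)$ is
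\[
(X,Y)\mapsto V(\mathcal MX+Y)V,\qquad\mathcal MX=V^{-1}XK+KXV^{-1}.
\]
Since $\mathcal MX=V^{-1}(XKV+VKX)V^{-1}$, we have
\[
\det\mathcal M=(\det V)^{-2n}\prod_{j,l=1}^n(\mu_j+\mu_l),
\]
where $\mu_1,\dots,\mu_n$ are the eigenvalues of $KV$. The sums $\mu_j+\mu_l$ lie in $\Sigma$ at points of $\Hb$, and in the conjugate sector on the lower half of $\gamma$. Neither these sums nor the eigenvalues of $V$ meet $(-\infty,0]$. Thus $\mathcal M$ is invertible on $\Hb\cup\gamma$, and adding principal logarithms gives a continuous logarithm of $\det\mathcal M$ on $\gamma$. By Theorem \ref{thm:index}, the derivative is Fredholm of index zero.

Its kernel is invariant under the conjugate linear involution $\#$, so it is spanned by pairs with $X=X^\#$ and $Y=Y^\#$. Given such a pair, set $X=-\mathcal M^{-1}Y$ on $D\cap\Hb$ and $Y=-\mathcal MX$ on $D'\cap\Hb$. By Morera's theorem this extends $X$ and $Y$ to elements of $\mathcal C$. Lemma \ref{lem:rigid} gives $X=Y=0$. The derivative is therefore invertible.

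By the inverse function theorem, for $\widetilde F\in\mathcal F$ near $F$ there is a unique pair $(\widetilde V,\widetilde K)$ near $(V,K)$ with $\widetilde V\widetilde K\widetilde V=\widetilde F$ on $\gamma$. This pair depends continuously on $\widetilde F$, and it is fixed by $\#$ because it is unique. Thus $\widetilde V$ is Hermitian on $E'$ and $\widetilde K$ is Hermitian on $E$. Being close to $V$ and $K$, they are positive on these sets. Now define
\[
\widetilde K=\widetilde V^{-1}\widetilde F\widetilde V^{-1}\text{ on }D'\cap\Hb,\qquad
\widetilde V=\widetilde K^{-1}\sqrt{\widetilde K\widetilde F}\text{ on }D\cap\Hb.
\]
By Lemma \ref{lem:basic} and the openness of $\Sigma'$, these formulas make sense for $\widetilde F$ close to $F$, and they agree with the previous values on $\gamma\cap\Hb$. We obtain elements of $\mathcal C$ which form a splitting of $\widetilde F$ and depend continuously on $\widetilde F$. This proves the first assertion.

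For a Hermitian matrix $H$, let $(V_H,K_H)$ be the splitting of $e^{-H/2}Fe^{-H/2}\in\mathcal F$. The functions
\[
V=e^{H/2}V_He^{H/2},\qquad K=e^{-H/2}K_He^{-H/2}
\]
have all the properties in the second assertion, except perhaps \eqref{eq:norm}. Put $L(H)=\Re V(i)+\Im V(i)$. By \eqref{eq:harnack}, we have $b^{-1}e^H\le L(H)\le be^H$ with $b=2c(i)$. The logarithm is operator monotone, so $\|H-\log L(H)\|\le\log b$. By Brouwer's theorem, the bounded continuous map $H\mapsto H-\log L(H)$ has a fixed point. At that point $L(H)=I$.
\end{proof}

The normalization \eqref{eq:norm} allows us to discard all regularity assumptions.

\begin{thm}\label{thm:split}
Let $F\in\Hn$, and let $E\subset\R$ be measurable. There exist $V,K\in\Hn$ such that $F=VKV$, $\Re V\ge0$ on $\C^+$, $K>0$ almost everywhere on $E$, and $V>0$ almost everywhere on $\R\setminus E$.
\end{thm}

\begin{proof}
For $k\ge2$, choose nonempty finite unions $E_k$ of disjoint nondegenerate compact intervals such that
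\begin{equation}\label{eq:sets}
\int_{E\triangle E_k}\frac{dx}{1+x^2}\to0.
\end{equation}
Approximate the measure in \eqref{eq:nev} weakly by positive measures $\rho_k$ with finite support in $\R$, such that $\rho_k$ has a positive definite mass at each point of $\partial E_k$. The corresponding rational functions $G_k$ converge to $F$ on $\C^+$, and $G_k>0$ immediately to the left of each point of $\partial E_k$. Translating $E_k$ slightly to the left, we may assume that $G_k>0$ on a neighborhood $U_k$ of $\partial E_k$, and that \eqref{eq:sets} still holds.

Let $\Sigma_k$ be the sector with $\theta=\pi(1-1/k)$. The function
\[
\varphi_k(w)=k^{-1}+\bigl(k^{-1}+w^{-1+1/k}\bigr)^{-1}
\]
is continuous on $\Hb$ and positive on $(0,\infty)$. It maps $\Hb$ into the closed convex set $k^{-1}+(\Sigma_k\cup\{0\})\subset\Sigma_k$. The Cayley transform of $G_k$ is rational and bounded on $\C^+$, hence continuous on $\Hb$. It follows that $F_k=\varphi_k(G_k)$ belongs to the class $\mathcal F$ determined by $E_k,U_k,\Sigma_k$. Also, $\varphi_k(w)\to w$ locally uniformly off the closed negative imaginary axis, so $F_k\to F$ pointwise on $\C^+$.

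Write $F_k=V_kK_kV_k$ as in the second assertion of Proposition \ref{prop:model}. Since $\Re V_k(i)$ and $\Im V_k(i)$ are nonnegative and $\Re((1-i)V_k(i))=I$, we have $\|V_k(i)^{\pm1}\|\le2$. A subsequence of $V_k$ therefore converges to some $V\in\Hn$ with $\Re V\ge0$. Along this subsequence, $K_k\to K=V^{-1}FV^{-1}$, so $K\in\Hn$. Theorem \ref{thm:exp} gives
\[
\Im\log V_k(z)\le\int_{E_k}\frac{\Im z\,dx}{|x-z|^2}\,I,\qquad
\Im\log K_k(z)\le\int_{\R\setminus E_k}\frac{\Im z\,dx}{|x-z|^2}\,I.
\]
By \eqref{eq:sets}, these inequalities hold in the limit for $V$, $K$, and $E$. Passing to boundary values, we get $\Xi_V=0$ almost everywhere off $E$ and $\Xi_K=0$ almost everywhere on $E$.
\end{proof}

We can now prove the main theorem. Following \cite{bt}, we call an open set $O$ \emph{Lebesgue regular} if no larger open set differs from $O$ by a set of measure zero.

\begin{thm}\label{thm:main}
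Every $F\in\Hn$ can be written as $F=VKV$, where $V,K\in\Hn$, $\Re V\ge0$, and $K$ is a Kre\u\i n product of multiplicity $\nu_F$. In addition,
\begin{enumerate}
\item $\sigma(V)\subset\sigma(F)$;
\item $V(x)>0$ for every $x\in\Omega(V)$;
\item $\Omega(V)$ is Lebesgue regular;
\item $\Omega(F)=\Omega(K)\cap\Omega(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:split} with $E=\sigma(F)\cap\R$. Then $V>0$ almost everywhere on $\Omega(F)$, and (1) follows from Corollary \ref{cor:pos}. On $\Omega(V)$ we have $V=\Re V\ge0$, so the same corollary gives (2). If an open set $O\supset\Omega(V)$ differs from $\Omega(V)$ by a null set, then $V>0$ almost everywhere on $O$, and hence $O\subset\Omega(V)$. This is (3).

By (1) and (2), $K=V^{-1}FV^{-1}$ is analytic and Hermitian on $\Omega(F)$. This gives one inclusion in (4), and the other follows from $F=VKV$. On $\Omega(F)$, the matrices $K$ and $F$ are congruent, so $\nu_K=\nu_F$ there. Almost everywhere on $\sigma(F)$ we have $K>0$, so $\nu_K=0=\nu_F$. Finally, $\sigma(K)\subset\sigma(F)$, and thus Theorem \ref{thm:K} applies to $K$.
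\end{proof}

For $n=1$ this is the main theorem of \cite{bt}. Indeed, let $\Gamma=\{x\in\Omega(F):F(x)<0\}$. Then $\Xi_K=\chi_\Gamma$, so $K=ck_\Gamma$ with $c>0$, and $F=k_\Gamma g$ with $g=cV^2\in\mathcal H_1$. To transfer (1)--(4) to $g$, we check that $\Omega(g)\subset\Omega(V)$. An interval in $\Omega(g)$ on which $g<0$ would lie in $\sigma(V)\subset\sigma(F)$. By Corollary \ref{cor:pos} it would also lie in $\Omega(K)$, and hence in $\Omega(F)$, which is impossible. Thus $g$ and $V$ are positive almost everywhere on $\Omega(g)$, and Corollary \ref{cor:pos} gives the inclusion.

\section{Consequences and Examples}

The hypothesis of Theorem \ref{thm:K} is vacuous when the singular set is null. We record the resulting form of Kre\u\i n's theorem.

\begin{cor}\label{cor:null}
If $F\in\Hn$ and $\sigma(F)$ has measure zero, then $F$ is a Kre\u\i n product of multiplicity $\nu_F$. This applies in particular when $F$ is meromorphic on $\C$ and Hermitian on $\R$.
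\end{cor}

The roles of the two factors can also be exchanged, so that the middle factor is the analogue of $g$.

\begin{cor}
Every $F\in\Hn$ can be written as $F=WGW$, where $W,G\in\Hn$, $\Re W\ge0$, and $W>0$ almost everywhere on $\sigma(F)$. The set $\Omega(G)$ is Lebesgue regular, it contains $\Omega(F)$, and $G>0$ on $\Omega(G)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:split} with $E=\Omega(F)\cap\R$. By Corollary \ref{cor:pos}, $\Omega(F)\subset\Omega(G)$ and $G>0$ on $\Omega(F)$. Suppose that $G$ has a negative eigenvalue throughout an open interval $J\subset\Omega(G)$. Then $J\subset\sigma(F)$, so $W>0$ almost everywhere on $J$. Hence $J\subset\Omega(W)\cap\Omega(G)\subset\Omega(F)$, a contradiction. Thus $G\ge0$ on $\Omega(G)$, and the remaining claims follow from Corollary \ref{cor:pos}.
\end{proof}

Two phenomena which have no scalar counterpart can be seen in the functions
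\[
F(z)=\begin{pmatrix}0&1\\1&h(z)\end{pmatrix},\qquad h(z)=\int_\R\frac{d\mu(x)}{x-z}.
\]
Here $\det F=-1$, and $\nu_F=1$ on $\Omega(F)$. First, let $\mu$ be the Cantor measure. Then neither $F$ nor $F^{-1}$ has a pole, and the determinant carries no information about $\mu$. Corollary \ref{cor:null} nevertheless expands $F$ into fractional linear factors. A second choice of $\mu$ shows why $V$ must appear on both sides of $K$.

\begin{prop}
Let $\mu$ be Lebesgue measure on $[-1,1]$. There is no factorization $F=KG$ or $F=GK$ in which $K,G\in\mathcal H_2$, $K$ is a Kre\u\i n product of multiplicity $\nu_F$, $\Omega(F)\subset\Omega(K)\cap\Omega(G)$, and $G>0$ on $\Omega(F)$.
\end{prop}

\begin{proof}
Suppose that such a factorization exists. On $\Omega(F)=\Rh\setminus[-1,1]$, the matrices $K$, $G$, and their product $F$ are Hermitian, so they commute. Thus $K$, like $F$, has one eigenvalue of each sign there. As in the proof of Theorem \ref{thm:K}, the function $\tr\Xi_K-\nu_F$ is constant almost everywhere, and it vanishes on $\Omega(F)$. Hence $K>0$ almost everywhere on $(-1,1)$. By Corollary \ref{cor:pos}, $\sigma(K)\subset\{-1,1\}$, so $K$ is rational.

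Since $h$ is not rational, the identity $KF=FK$ forces $K$ to commute with both $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. Then $K$ is scalar, and it cannot have eigenvalues of both signs.
\end{proof}

The intervals in our products subdivide the components of $\Omega(K)$, and the subdivision involves choices, so the expansion \eqref{eq:intro} is not unique. Uniqueness of the normalized pair $(V,K)$ has been proved only in the regular setting of Lemma \ref{lem:rigid}. We do not know whether it holds in general.

\begin{thebibliography}{99}

\bibitem{ad} N. Aronszajn and W. F. Donoghue, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, \emph{J. Analyse Math.} 5 (1956), 321--388.

\bibitem{bgkr} H. Bart, I. Gohberg, M. A. Kaashoek, and A. C. M. Ran, \emph{Factorization of Matrix and Operator Functions: The State Space Method}, Birkh\"auser, 2008.

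\bibitem{bt} H. Bercovici and D. Timotin, Factorizations of analytic self-maps of the upper half-plane, \emph{Ann. Acad. Sci. Fenn. Math.} 37 (2012); arXiv:1205.1067.

\bibitem{bs} M. Sh. Birman and M. Z. Solomyak, Remarks on the spectral shift function, \emph{J. Soviet Math.} 3 (1975), 408--419.

\bibitem{carey} R. W. Carey, A unitary invariant for pairs of self-adjoint operators, \emph{J. Reine Angew. Math.} 283 (1976), 294--312.

\bibitem{cgp} I. Chalendar, P. Gorkin, and J. R. Partington, Determination of inner functions by their value sets on the circle, \emph{Comput. Methods Funct. Theory} 11 (2011), 353--373.

\bibitem{cg} K. Clancey and I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, 1981.

\bibitem{drury} S. Drury, Principal powers of matrices with positive definite real part, \emph{Linear Multilinear Algebra} 63 (2015), 296--301.

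\bibitem{gmn} F. Gesztesy, K. A. Makarov, and S. N. Naboko, The spectral shift operator, \emph{Oper. Theory Adv. Appl.} 108 (1999), 59--90; arXiv:math/9901112.

\bibitem{gt} F. Gesztesy and E. Tsekanovskii, On matrix-valued Herglotz functions, \emph{Math. Nachr.} 218 (2000), 61--138.

\bibitem{hw} S. Hassi and H. L. Wietsma, Products of generalized Nevanlinna functions with symmetric rational functions, arXiv:1312.7248.

\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{levin} B. Ya. Levin, \emph{Lectures on Entire Functions}, American Mathematical Society, 1996.

\bibitem{luger} A. Luger, A factorization of regular generalized Nevanlinna functions, \emph{Integral Equations Operator Theory} 43 (2002), 326--345.

\bibitem{musk} N. I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.

\bibitem{pot} V. P. Potapov, The multiplicative structure of $J$-contractive matrix functions, \emph{Amer. Math. Soc. Transl.} (2) 15 (1960), 131--243.

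\bibitem{reif} J. Reiffenstein, Higher-order interlacing for matrix-valued meromorphic Herglotz functions, \emph{J. Math. Anal. Appl.} (2022), 126260; arXiv:2108.10746.

\bibitem{nf} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{weg} E. Wegert, \emph{Nonlinear Boundary Value Problems for Holomorphic Functions and Singular Integral Equations}, Akademie Verlag, 1992.

\end{thebibliography}

\end{document}
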